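\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\def\ad{\mathrm{ad}}
\def\der{\mathrm{der}}
\def\cris{\mathrm{cris}}
\def\Agn{\mathcal{A}_g(n)}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\DD{\mathbb{D}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\sS{\mathscr{S}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
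\def\He{\mathsf{T}}

\title{Isotriviality of families of curves over $\Agn$ and over Shimura varieties of higher rank in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g,h\geq 2$ and $n\geq 3$, and let $k$ be any field in which $n$ is invertible. We show that all families of smooth projective curves of genus $h$ over $\Agn\otimes k$, or over a finite étale covering of it, are isotrivial. No prime is excluded and separability is not assumed. The same holds, at every hyperspecial prime, for every Shimura variety of abelian type whose $\Q$-simple adjoint factors have real rank at least $2$. For the other Shimura varieties with this rank condition, it holds outside a finite set of primes independent of the genus.
\end{abstract}

\section{Introduction}

Let $k$ be a field and $V$ a smooth $k$-scheme of finite type. A \emph{covering} of $V$ is a connected scheme $Y$ finite and étale over $V$; it may be wildly ramified at infinity. For $h\geq 2$, a \emph{family of curves} of genus $h$ over $Y$ is a smooth projective morphism to $Y$ whose geometric fibers are connected curves of genus $h$. It is \emph{isotrivial} if the image of $Y$ in the coarse moduli space $M_h\otimes k$ is a point. We say that $V$ has \emph{property} (I) if, for every $h\geq2$, every family of curves of genus $h$ over every covering of $V$ is isotrivial.

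\bigskip

Let $\Agn$ be the moduli scheme of principally polarized Abelian varieties of dimension $g\geq2$ with a structure of level $n\geq 3$. Rapion \cite[Theorem 1.1]{Rap} proved that a family of curves of genus $h$ over $\Agn\otimes k$ is isotrivial under two conditions: its moduli map is separable onto its image, and the characteristic of $k$ avoids a finite set of primes. This set is not explicit and depends on $h$, so no prime is obtained that works for all genera. We remove both conditions.

\begin{thm}\label{thm:siegel}
For all $g\geq2$, $n\geq3$ and every field $k$ in which $n$ is invertible, $\Agn\otimes k$ has property \textup{(I)}.
\end{thm}

Say that a Shimura datum $(G,X)$ has \emph{higher rank} if each $\Q$-simple factor of $G^\ad$ has real rank at least $2$. Over $\C$, the associated varieties have property (I), because a homomorphism from an irreducible lattice of higher rank to a mapping class group has finite image (Farb--Masur \cite{FM}). For irreducible domains, Rapion gives a proof by symmetric differentials \cite[Theorem 1.3]{Rap}, and observes that it passes to suitably compactified integral models under the same two conditions as above. We obtain the statement in characteristic $p$ under the rank hypothesis of Farb and Masur. Let $E$ denote the reflex field.

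\begin{thm}\label{thm:abelian}
Let $(G,X)$ be a Shimura datum of abelian type and of higher rank. Let $p$ be any prime, $K=K_pK^p$ a neat level with $K_p$ hyperspecial, and $\sS_K$ the integral canonical model at a place $v\mid p$ of $E$. Then $\sS_K\otimes k$ has property \textup{(I)} for every extension $k$ of the residue field of $v$.
\end{thm}

This includes Hilbert modular varieties of dimension at least $2$, and irreducible quotients of products of two or more balls, however $p$ decomposes. The last theorem adds the exceptional types.

\begin{thm}\label{thm:all}
Let $(G,X)$ be any Shimura datum of higher rank, $K$ a neat level, and $\sS$ a model of finite type of the Shimura variety over $\cO_E$. There is an integer $N\geq1$ such that $\sS\otimes k$ has property \textup{(I)} for every field $k$ over $\cO_E[1/N]$.
\end{thm}

The integer $N$ depends neither on the genus nor on the covering. We do not control it, so small primes remain untreated outside the abelian type. The rank hypothesis cannot be dropped: in characteristic different from $2$, double covers of the universal elliptic curve branched along two torsion sections form a non-isotrivial family of genus $2$ over a covering of $\mathcal A_1(n)$.

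\bigskip

The proofs take place in the special fiber. A family of curves is isotrivial along every rational curve, by a theorem of Szpiro (Proposition \ref{prop:szpiro}). We construct rational curves whenever a $\Q_p$-simple factor of $G^\ad$ accounts for real rank at least $2$ (Proposition \ref{prop:rat}). A non-isotrivial family produces a nonzero effective divisor. Averaging it under Hecke correspondences gives a nonzero automorphic class (Proposition \ref{prop:average}) of degree zero on all rational curves. This is a contradiction unless the domain has a ball as a factor. In that case we show that the family is also isotrivial along a certain Ekedahl--Oort stratum, and we conclude by a monodromy argument (Section \ref{sec:unitary}). For Theorem \ref{thm:siegel} alone, Section \ref{sec:contract} and Subsection \ref{sub:siegel} suffice.

\bigskip

Several ideas come from earlier work. Our rational curves generalize those of Moret-Bailly \cite{MB}. One construction uses root subgroups in affine Deligne--Lusztig varieties, as in \cite{CKV}; the other uses the flag strata of Ekedahl--van der Geer \cite{EG} and Goldring--Koskivirta \cite{GK}. The relation between Hecke-invariant classes and invariant forms is classical, see \cite{Fra}. Vanishing arguments by restriction to strata appear in \cite{DK}. Normality of monodromy groups is used by Chai \cite{Chai}, and slope filtrations are applied to isotriviality by Tsuzuki \cite{Tsu}.

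\section{Subvarieties contracted by a moduli map}\label{sec:contract}

Until Section \ref{sec:families}, $k=\overline{\F}_p$. A \emph{complete curve} in a $k$-scheme is a morphism to it from a connected smooth projective curve $C$. It is a \emph{rational curve} if $C=\PP^1$. We write $\deg_C L$ for the degree of the pull-back of a line bundle $L$.

Fix $h\geq2$. Let $M$ be the moduli space over $k$ of curves of genus $h$ with a full level structure, of level at least $3$ and prime to $p$. It is a smooth quasiprojective scheme, finite étale over the moduli stack, and it has a model $M_0$ over $\F_p$.

\subsection{Rigidity}

\begin{lem}\label{lem:frob}
If a smooth variety $Y$ has a non-constant morphism to $M$, then it has one with nonzero differential.
\end{lem}

\begin{proof}
View the morphism as $f:Y\to M_0$. If $df=0$, the pull-back of each local function on $M_0$ is a $p$-th power in $\cO_Y$. Taking $p$-th roots defines another non-constant morphism $Y\to M_0$. The process stops, since a non-constant rational function is not a $p^s$-th power for all $s$.
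\end{proof}

The next proposition is due to Szpiro \cite{Szp}. We recall how it follows from his ampleness theorem, to make clear that no separability is needed.

\begin{prop}\label{prop:szpiro}
Let $f:C\to M$ be a non-constant complete curve. Then $H^0(C,f^*T_M)=0$, and $C\neq\PP^1$.
\end{prop}

\begin{proof}
Let $\mathcal X\to C$ be the family and $\kappa=\omega_{\mathcal X/C}$. As the family is smooth and non-isotrivial, $\kappa$ is ample (\cite{Szp}; see also \cite[Theorem 0.4]{Keel}). We have $H^0(C,f^*T_M)=H^1(\mathcal X,\kappa^{-1})$. For $q\geq1$, the kernel of the Frobenius map $H^1(\kappa^{-q})\to H^1(\kappa^{-pq})$ is a subquotient of $H^0(\Omega^1_{\mathcal X}\otimes\kappa^{-pq})$. This last space is zero: on each fiber, the bundle is an extension of $\kappa^{1-pq}$ by $\kappa^{-pq}$, both of negative degree. Since $H^1(\kappa^{-q})=0$ for large $q$, we get $H^1(\kappa^{-1})=0$.

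If $C=\PP^1$, we may assume $df\neq0$ by Lemma \ref{lem:frob}. A nonzero vector field then gives a nonzero section of $f^*T_M$.
\end{proof}

\subsection{Leading terms along a subvariety}

\begin{defi}
A vector bundle on a scheme $Z$ is \emph{curvewise unipotent} if every complete curve $C\to Z$ admits a finite surjection $C'\to C$ from a connected smooth curve on which the bundle is an iterated extension of $\cO_{C'}$.
\end{defi}

This property is stable under tensor products and symmetric powers. If $Z$ is a projective variety, a nonzero section of such a bundle vanishes nowhere. Indeed, any two points lie on an irreducible curve, and a nonzero section on $C'$ is a nonzero constant in some graded piece.

\begin{prop}\label{prop:leading}
Let $Y$ be a smooth variety and $Z\subset Y$ a connected smooth projective subvariety of codimension $e$, whose conormal bundle $\mathcal N$ is curvewise unipotent.
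\begin{enumerate}
\item Let $f:Y\to M$ be a morphism and $\mathcal V$ a vector bundle on $Y$ with $\mathcal V|_Z$ curvewise unipotent. If there is a nonzero map $f^*\Omega^1_M\to\mathcal V$, then $f$ is constant on $Z$.
\item If a morphism $\phi$ from $Y$ to a projective space is constant on $Z$, then $\dim\overline{\phi(Y)}\leq e$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $j$ be the order of vanishing of the map along $Z$. Its leading term is a nonzero map $f^*\Omega^1_M|_Z\to\mathcal V|_Z\otimes\Sym^j\mathcal N$. If $f|_Z$ is not constant, choose a complete curve in $Z$ on which $f$ is not constant and the leading term is not zero. On a suitable $C'$, passing to a graded piece gives a nonzero map $f^*\Omega_M^1|_{C'}\to\cO_{C'}$. This contradicts Proposition \ref{prop:szpiro}.

2. Let $Y'$ be a smooth locally closed subvariety of dimension $e$ meeting $Z$ transversally at a point $z$. Let $u\neq0$ be a regular function on a neighborhood of $Z$. Its leading term is a nonzero section of some $\Sym^j\mathcal N$, so it does not vanish at $z$. Thus $u|_{Y'}\neq0$. Applying this to polynomials in affine coordinates around $\phi(Z)$, we see that $\phi(Y')$ is dense in $\phi(Y)$.
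\end{proof}

\section{Reductions of Shimura varieties}\label{sec:shimura}

We fix notation for Sections \ref{sec:shimura} to \ref{sec:unitary} and state the known results that we use. Let $(G,X)$ be a Shimura datum such that $G^\ad=\Res_{F/\Q}H$ is $\Q$-simple of real rank at least $2$. Here $F$ is totally real and $H$ is absolutely simple. Let $\cG$ be a reductive model of $G$ over $\Z_{(p)}$, and $K=\prod_\ell K_\ell$ a sufficiently small level with $K_p=\cG(\Z_p)$. We work in one of two cases.
\begin{itemize}
\item[(H)] The datum is of Hodge type, and $p$ is arbitrary.
\item[(E)] The group $G$ is adjoint and not of type $A$, and $p$ is large in terms of $(G,X,K)$.
\end{itemize}
Let $W=W(k)$, with Frobenius $\sigma$. Let $\sS_K$ be the integral canonical model, base changed to $W$, and $S_K$ its special fiber. Fix an embedding $W\subset\C$ over $\cO_E$.

\bigskip

We have $\cG_W^\ad=\prod_{j\in J}G_j$, where $J=\Hom(F,W[1/p])=\Hom(F,\R)$. Let $I\subset J$ be the set of non-compact places. A component of $X$ is a product $\Sigma=\prod_{i\in I}\Sigma_i$ of irreducible bounded symmetric domains; put $d=\dim\Sigma$. We identify the primes $\fp$ of $F$ above $p$ with the orbits of $\sigma$ in $J$, and we only consider those meeting $I$.

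\begin{defi}
The \emph{rank} of $\fp$ is the sum of the ranks of the $\Sigma_i$ for $i\in\fp\cap I$. We denote by $d_\fp$ the sum of their dimensions.
\end{defi}

Choose a maximal torus and a Borel subgroup $T\subset B\subset\cG_{\Z_p}$. Let $\mu$ be the dominant cocharacter of $T_W$ that gives the type of the Hodge filtration. The \emph{weight} of a root $\rho$ is $\langle\rho,\mu\rangle\in\{-1,0,1\}$. Let $P=L_\mu U$ be the parabolic subgroup with roots of weight $\geq0$, and $P^-=L_\mu U^-$ its opposite. For $i\in I$, the sum $\chi_i$ of the roots of $G_i$ of weight $1$ is a character of $P$. It is a positive multiple of the fundamental weight attached to the unique simple root $\alpha_i$ of $G_i$ of weight $1$. So there is $c_i>0$ such that
\begin{equation}\label{eq:ci}
\langle\chi_i,\rho^\vee\rangle=c_i\langle\rho,\mu\rangle\quad\text{for every long root $\rho$ of $G_i$.}
\end{equation}
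In simply laced types all roots count as long.

\bigskip

\noindent\textbf{(S1) Hecke action.} The $\sS_K$ are smooth over $W$. As $K^p$ shrinks, they form a tower with finite étale transition maps and an action of $G(\A_f^p)$. See \cite{Kis10,KM} in case (H), and \cite[\S\S1.1--1.2]{MY}, following \cite{BST}, in case (E). In case (E) the models are obtained by spreading out. The action is transitive on the connected components of the complex tower \cite[Lemma 2.2.5]{Kis10}.

\medskip

\noindent\textbf{(S2) Compactifications.} The scheme $\sS_K$ is the complement of a relative normal crossing divisor in a smooth projective $W$-scheme whose complex fiber is a toroidal compactification. It is also open in a projective $W$-scheme $\sS_K^*$ whose complex fiber is the Baily--Borel compactification, and whose boundary has the same dimension in both fibers. There is an ample line bundle $\omega$ on $\sS_K^*$ that is automorphic over $\C$. This is \cite{Mad} in case (H), and follows by spreading out in case (E). The rank hypothesis implies that the boundary of $\sS_K^*$ has codimension at least $2$ in each fiber.

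\medskip

\noindent\textbf{(S3) Zips.} There is a Hecke-equivariant $G$-zip of type $\mu$ on $S_K$. It consists of a $\cG_k$-torsor, a reduction $\mathcal P$ to $P$, a reduction $\mathcal P'$ to $\sigma(P^-)$, and an isomorphism $(\mathcal P/U)^{(p)}\cong\mathcal P'/\sigma(U^-)$. The resulting map $\zeta$ to the stack of $G$-zips is smooth and surjective. Smoothness is due to Zhang \cite{Zha} in case (H) for odd $p$; see \cite[\S1.4]{MY} for the whole statement in all our cases. Deformation theory (\cite{Kis10,KM}, and \cite{MY,GM} in case (E)) gives the Kodaira--Spencer isomorphism $T_{S_K}\cong\mathcal P\times^P(\Lie\cG_k/\Lie P)$. Thus
\[
\Omega^1_{S_K}=\bigoplus_{i\in I}\Omega_i,
\]
and $\omega_i:=\det\Omega_i$ is the line bundle attached to $\mathcal P$ and $\chi_i$. In case (H), $\omega_i$ lifts to $\sS_K$, and over $\C$ it is induced by the canonical bundle of $\Sigma_i$.

\medskip

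\noindent\textbf{(S4) Isogenies, in case (H).} Let $\Lambda$ be the representation of $\cG_{\Z_p}$ underlying the first cohomology of the universal Abelian scheme. The cocharacter $\mu$ has weights $0$ and $1$ on it. Write $L^+\cG(R)=\cG(W(R))$ and $LG(R)=G(W(R)[1/p])$ for perfect $k$-algebras $R$. For $b\in\cG(W)\sigma(\mu(p))\cG(W)$, consider the perfect scheme
\[
X(b)=\{g\in LG:\ g^{-1}b\sigma(g)\in L^+\cG\,\sigma(\mu(p))\,L^+\cG\}/L^+\cG .
\]
There is a morphism $X(b)\to S_K$ along which the Dieudonné module, with its tensors, pulls back to the lattice $g\Lambda$ with Frobenius $b\sigma$. This combines the non-emptiness of Newton strata \cite{KMS} with the uniformization of isogeny classes (\cite{Kis17,XZ}, and \cite{GLX,DHKZ} for all $p$).

\bigskip

Fix a connected component $\sS$ of $\sS_K$. By (S2), its special fiber $S$ is connected, and $\sS(\C)=\Gamma\backslash\Sigma$. By (S1), any two components of $S_K$ are linked by a finite étale correspondence respecting the zip. Hence $\zeta|_S$ is surjective. Also, since $\PP^1$ is simply connected, a rational curve in $S_K$ yields a rational curve in $S$ on which the $\omega_i$ have the same degrees.

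\section{Rational curves}\label{sec:rat}

\begin{prop}\label{prop:rat}
Let $(a_i)\in\C^I$ satisfy $\sum_i a_i\deg_C\omega_i=0$ for every rational curve $C$ in $S$. Then $a_i=0$ whenever $i$ belongs to a prime of rank at least $2$.
\end{prop}

Let $\fp$ have rank at least $2$ and $i\in\fp\cap I$. Let $n\geq1$ be minimal such that $i':=\sigma^n i\in I$. We will prove
\begin{equation}\label{eq:rel}
c_ia_i=p^nc_{i'}a_{i'}.
\end{equation}
Going once around the orbit gives $a_i=p^{|\fp|}a_i$, and the proposition follows.

\subsection{Case of Hodge type}

\begin{proof}[Proof (of (\ref{eq:rel}) in case \textup{(H)})]
Choose a long root $\rho_0$ of $G_i$ of weight $-1$ and a long root $\rho_n$ of $G_{i'}$ of weight $1$. If $i=i'$, then $\Sigma_i$ has rank at least $2$, and we choose them orthogonal. This is possible because Harish-Chandra's strongly orthogonal non-compact roots are long and their number is the rank.

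Take $w$ in the Weyl group of $G_{i'}$ with $w\sigma^n\rho_0=\rho_n$, and lift it to $\dot w\in\cG(W)$. Then $\rho_j:=(w\sigma)^j\rho_0$ is a root of $G_{\sigma^ji}$ for $0\leq j\leq n$, of weight zero if $0<j<n$. Let $\varphi_j:\SL_2\to\cG_W$ be root homomorphisms for the $\rho_j$, normalized by
\[
\varphi_{j+1}(\sigma x)=\dot w\,\sigma(\varphi_j(x))\,\dot w^{-1}.
\]
Their images commute pairwise, since two of these roots either belong to different factors or are long and orthogonal.

Put $b=\dot w\sigma(\mu(p))$ and $\varepsilon=\mathrm{diag}(p,1)$. For $y\in L^+\SL_2$, set $x=\varepsilon^{-1}y\varepsilon$ and
\[
g'=\prod_{j=0}^{n-1}\varphi_j(\sigma^jx),\qquad g=\dot w\sigma(g')\dot w^{-1}=\prod_{j=1}^{n}\varphi_j(\sigma^jx).
\]
The weights of $\rho_n$ and $\rho_0$ give
\[
\mu(p)\varphi_n(\sigma^nx)=\varphi_n(\sigma^ny)\mu(p),\qquad \varphi_0(x)\mu(p)=\mu(p)\varphi_0(y).
\]
The other factors commute with $\mu(p)$. Therefore
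\begin{equation}\label{eq:adlv}
g'^{-1}\mu(p)g=\varphi_0(x)^{-1}\mu(p)\varphi_n(\sigma^nx)=\varphi_n(\sigma^ny)\,\mu(p)\,\varphi_0(y)^{-1}.
\end{equation}
As $g^{-1}b\sigma(g)=\dot w\,\sigma(g'^{-1}\mu(p)g)$, the element $g=g(y)$ defines a point of $X(b)$.

Let $\mathcal I\subset L^+\SL_2$ be the subgroup of matrices that are lower triangular modulo $p$. The map $y\mapsto g(y)$ is a homomorphism sending $\mathcal I$ into $L^+\cG$. So (S4) gives a morphism
\[
(\PP^1)^{\mathrm{perf}}=L^+\SL_2/\mathcal I\longrightarrow X(b)\longrightarrow S_K.
\]
The Hodge filtration is the kernel of Frobenius modulo $p$. By (\ref{eq:adlv}), in the frame $g(y)$ it is the image under $\varphi_0(y)$ of the weight $1$ subspace of $\Lambda$. Hence the frame $g(y)\varphi_0(y)$ reduces to a section of $\mathcal P$ over $L^+\SL_2$. This frame is again a homomorphism in $y$. If $y\in\mathcal I$ has upper left entry $t$ modulo $p$, then $g(y)\varphi_0(y)$ reduces to an element of $P$, on which a character $\chi$ of $P$ takes the value
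\[
t^{\sum_{j=0}^np^j\langle\chi,\rho_j^\vee\rangle}=t^{\langle\chi,\rho_0^\vee\rangle+p^n\langle\chi,\rho_n^\vee\rangle}.
\]
Up to a sign independent of $\chi$, this exponent is the degree of the line bundle attached to $\chi$. The morphism descends to a rational curve in $S_K$, at the cost of multiplying all degrees by the same power of $p$. Now (\ref{eq:ci}) and the hypothesis give $-c_ia_i+p^nc_{i'}a_{i'}=0$.
\end{proof}

For $\mathcal A_2(n)$ we have $c_i=3$, and the computation gives degree $3(p-1)$ for the canonical bundle, as on a Moret-Bailly curve.

\subsection{The remaining types}

In case (E) we find the curves among strata, without using isogenies. We first need a completeness statement.

\begin{lem}\label{lem:proper}
In case \textup{(E)}, a Hecke-stable closed subset $Z\subset S_K$ of dimension at most $1$ is proper.
\end{lem}

\begin{proof}
Fix $\ell\neq p$, and consider the $K_\ell$-torsor over $Z$ obtained by shrinking the level at $\ell$. Let $\Xi$ be its set of branches at infinity, that is, the limit of the finite sets of branches at infinity at finite levels. The group $G(\Q_\ell)$ acts on $\Xi$, and $K_\ell$ has finitely many orbits. Suppose $\Xi\neq\emptyset$, and let $\Pi$ be the stabilizer of an element. Then $\Pi\cap K_\ell$ is the inertia group of the branch.

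This inertia group is $\exp(\Z_\ell N)$ for a nilpotent $N\neq0$. Indeed, the tower is tame along the toroidal boundary, whose generic points have characteristic zero. By Abhyankar's lemma, its local monodromy at the center of the branch is generated by the same elements $\exp N_1,\dots,\exp N_r$ as at a generization of characteristic zero in the same boundary stratum. The $N_j$ are commuting nilpotents. They are linearly independent, as they generate a smooth cone of the toroidal decomposition. We take $N=\sum n_jN_j$, where the $n_j>0$ are the orders of contact of the branch.

So $\Pi$ is a closed cocompact subgroup of $G(\Q_\ell)$ with Lie algebra $\Q_\ell N$. It is a cocompact subgroup of the normalizer $R$ of this line. Complete $N$ to an $\mathfrak{sl}_2$-triple $(N,N^0,N^-)$. The corresponding torus lies in $R$ and scales $N$ by all squares. By cocompactness, some element of $\Pi$ scales $N$ by a non-unit, so $\Pi$ contains $R_0=\exp(\Q_\ell N)$. Then $\Pi/R_0$ is discrete and cocompact in $R/R_0$, which is therefore unimodular.

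Now $\Lie R=\Q_\ell N^0\oplus\ker(\ad\,N)$, and $N^0$ has non-negative eigenvalues on this space. By unimodularity they all vanish on $\Lie R/\Q_\ell N$. So $\Lie G_{\Q_\ell}$ is the sum of $\mathfrak{sl}_2$ and a trivial $\mathfrak{sl}_2$-module. Thus $\mathfrak{sl}_2$ is an ideal, which is impossible outside type $A$.
\end{proof}

\begin{proof}[Proof (of (\ref{eq:rel}) in case \textup{(E)})]
Consider the Borel subgroup $B^\flat=(B\cap L_\mu)U^-$. Let $z$ be the Weyl element carrying $\sigma(B^\flat)$ to $B$, and $\theta=z\sigma$ the resulting automorphism of the root system. Let $\beta_j$ be the lowest root of $G_j$ for $B$. The simple roots for $B^\flat$ are those of $L_\mu$ and the $\beta_j$ with $j\in I$. Its lowest root in $G_j$ is $\alpha_j$ if $j\in I$, and $\beta_j$ otherwise. So $\theta$ is an automorphism of the extended Dynkin diagram, and
\begin{equation}\label{eq:theta}
\theta\alpha_j=\beta_{\sigma j}\quad(j\in I),\qquad\theta\beta_j=\beta_{\sigma j}\quad(j\notin I).
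\end{equation}
Fix $\alpha=\alpha_j$ with $j\in I$. Its $\theta$-orbit consists of special vertices. Outside type $A$, distinct special vertices are orthogonal. Hence
\[
\lambda:=\sum_{r\geq1}p^{-r}\langle\alpha,\theta^{-r}\alpha^\vee\rangle>0 .
\]

On the flag bundle $\mathcal F=\mathcal P/B\to S$, the $\cG_k$-torsor has a tautological reduction $\mathcal B$ to $B$. The zip isomorphism gives a reduction to $\sigma(B^\flat)$, and hence, translating by $z^{-1}$, a second reduction $\mathcal B'$ to $B$. Their relative position $\mathcal F\to[B\backslash\cG_k/B]$ is smooth and surjective, because $\zeta$ is \cite[\S2]{GK}. We have $\dim\mathcal F=\dim\cG_k/B$. So $\mathcal B=\mathcal B'$ holds on a non-empty finite set. Likewise, the locus where they induce the same reduction to the minimal parabolic $P_\alpha\supset B$ is a smooth closed curve. Its normal bundle is attached to $\Lie\cG_k/\Lie P_\alpha$. Over all of $S_K$, the image of this curve is closed and Hecke-stable, so the curve is proper by Lemma \ref{lem:proper}. Let $C$ be a component containing a point where $\mathcal B=\mathcal B'$.

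Define $\delta\in X_*(T)$ by requiring that $\langle\chi,\delta\rangle$ be the degree on $C$ of the line bundle attached to $\mathcal B$ and $\chi$. Define $\delta'$ in the same way from $\mathcal B'$. By construction $\delta'=p\theta\delta$. Characters orthogonal to $\alpha^\vee$ extend to $P_\alpha$, so $\delta'-\delta=c\alpha^\vee$ for some $c\in\Q$. It follows that
\begin{equation}\label{eq:delta}
\delta=c\sum_{r\geq1}p^{-r}\theta^{-r}\alpha^\vee.
\end{equation}
The two reductions give distinct sections $s,s'$ of a $\PP^1$-bundle over $C$, with fiber $P_\alpha/B$, and these sections meet. Their self-intersections are
\[
s^2=-\langle\alpha,\delta\rangle=-c\lambda,\qquad s'^2=-\langle\alpha,\delta'\rangle=-c(\lambda+2).
\]
Since $(s-s')^2=0$, we have $s^2+s'^2=2s\cdot s'>0$, and so $c<0$. By (S3), $\det T_{\mathcal F}$ is attached to $\det(\Lie\cG_k/\Lie B)$. Adjunction then gives $\deg T_C=-\langle\alpha,\delta\rangle=-c\lambda>0$. Thus $C=\PP^1$.

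Put $\chi=\sum_j a_j\chi_j$. For a vertex $\rho$ of the extended diagram, put
\[
u(\rho)=\sum_{r\geq1}p^{-r}\langle\chi,\theta^{-r}\rho^\vee\rangle,\quad\text{so that}\quad p\,u(\theta\rho)=u(\rho)+\langle\chi,\rho^\vee\rangle .
\]
The hypothesis and (\ref{eq:delta}) give $u(\alpha_j)=0$ for all $j\in I$. By (\ref{eq:ci}), $\langle\chi,\rho^\vee\rangle$ is $c_ja_j$ at $\alpha_j$ and $-c_ja_j$ at $\beta_j$ for $j\in I$, and is zero at the other vertices. From (\ref{eq:theta}) we get $u(\beta_{i'})=p^{-n}c_ia_i$, and then
\[
p\,u(\theta\beta_{i'})=p^{-n}c_ia_i-c_{i'}a_{i'}.
\]
The root $\theta\beta_{i'}$ is simple for $B$, and $\theta$ sends simple roots of $L_\mu$ to simple roots for $B$. So the sequence $\theta\beta_{i'},\theta^2\beta_{i'},\dots$ consists of simple roots of $L_\mu$ until it reaches some $\alpha_j$. It must reach one, since $\theta$ has finite order. At each of these steps $u$ is divided by $p$. Hence $u(\theta\beta_{i'})=0$, which is (\ref{eq:rel}).
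\end{proof}

\section{Hecke averages of line bundles}\label{sec:average}

Let $\Delta$ be the group of $\Z_{(p)}$-points of the simply connected cover of $\cG^\der$. By weak approximation, it has dense image in $G^\ad(\R)^+$. For $\gamma\in\Delta$, the correspondence $x\mapsto\gamma x$ on $\Gamma\backslash\Sigma$ is a component of a prime-to-$p$ Hecke correspondence. It therefore extends to finite étale maps $q_1,q_2:\sS_\gamma\to\sS$. They have the same degree, by comparison of volumes.

\begin{defi}
A \emph{translate} of a line bundle $L$ on $S$ is a line bundle obtained from $L$ by finitely many operations $L\mapsto\Nm_{q_1}q_2^*L$, for various $\gamma\in\Delta$.
\end{defi}

The degree of $\Nm_{q_1}q_2^*L$ on a complete curve $C$ is the total degree of $q_2^*L$ on $C\times_{\sS,q_1}\sS_\gamma$. Norms preserve global generation: take the norm of a section that vanishes at no point of a given fiber.

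\begin{prop}\label{prop:average}
\begin{enumerate}
\item Let $D\neq0$ be an effective divisor on $S$. There are translates $L_1,\dots,L_m$ of $L=\cO(D)$, complex numbers $t_\nu$, and a nonzero vector $(a_i)\in\C^I$ such that, for every complete curve $C$ in $S$,
\begin{equation}\label{eq:average}
\sum_{\nu=1}^m t_\nu\deg_CL_\nu=\sum_{i\in I}a_i\deg_C\omega_i .
\end{equation}
\item On a non-constant complete curve in $S$, some $\omega_i$ has nonzero degree.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\ell\neq p$ and an embedding $\Q_\ell\subset\C$. By (S2), restriction from $\sS$ to its two fibers gives an isomorphism
\[
H^2(S,\Q_\ell(1))\otimes\C\cong H^2(\Gamma\backslash\Sigma,\C).
\]
It commutes with the operators $\He_\gamma=(\deg q_1)^{-1}q_{1*}q_2^*$.

Let $L$ be any line bundle on $S$. It extends to the smooth compactification, so $c_1(L)$ comes from the cohomology of the complex toroidal compactification. By the decomposition theorem, it comes from the intersection cohomology of the Baily--Borel compactification. By Zucker's conjecture, proved in \cite{Loo,SS}, the latter is the $L^2$-cohomology of $\Gamma\backslash\Sigma$. So $c_1(L)$ is represented by an element $\eta$ of the finite-dimensional Hilbert space of square-integrable harmonic $2$-forms.

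The $\He_\gamma$ act on this space with norm at most $1$. They preserve the affine span of all the $\He_{\gamma_1}\cdots\He_{\gamma_r}\eta$, so they fix its unique element $\eta_0$ of minimal norm. Then
\[
\|q_1^*\eta_0-q_2^*\eta_0\|^2=2\deg q_1\left(\|\eta_0\|^2-\mathrm{Re}\langle\He_\gamma\eta_0,\eta_0\rangle\right)=0.
\]
Thus the lift of $\eta_0$ to $\Sigma$ is invariant under $\Delta$, and hence under $G^\ad(\R)^+$. It is a linear combination of the Kähler forms of the $\Sigma_i$. Let $\mathsf V$ be the span of the classes of these forms. We have found an affine combination $\He$ of products of the $\He_\gamma$ with $\He\,c_1(L)\in\mathsf V$.

The classes $c_1(\omega)$ and $c_1(\omega_i)$ are fixed by all the $\He_\gamma$, so they lie in $\mathsf V$. Moreover, the $c_1(\omega_i)$ span $\mathsf V$. In case (H), they are nonzero multiples of the Kähler classes. In case (E), every $\Sigma_i$ has rank at least $2$, so they are linearly independent by Proposition \ref{prop:rat}, while $\dim\mathsf V\leq|I|$. Assertion 2 follows, as $\omega$ is ample. Writing $\He\,c_1(L)=\sum a_ic_1(\omega_i)$ gives (\ref{eq:average}).

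It remains to see that $(a_i)\neq0$ when $L=\cO(D)$. Embed the closure of $\sS$ in $\sS_K^*$ in a projective space by a power of $\omega$, and cut it by $d-1$ hyperplanes with general reductions. The boundary has codimension at least $2$, so we get a smooth projective relative curve $\mathscr C\subset\sS$. Its special fiber meets $D$ in a non-empty finite set, so $\int_{\mathscr C(\C)}c_1(L)>0$. Over $\C$, the curves $q_1^{-1}\mathscr C$ and $q_2^{-1}\mathscr C$ are complete intersections of sections of the same line bundle on the Baily--Borel compactification of $\sS_\gamma(\C)$, and they avoid its boundary. Such complete intersections form a connected family, so the two curves are homologous in $\sS_\gamma(\C)$. Therefore integration over $\mathscr C(\C)$ is invariant under $\He_\gamma$, and hence under $\He$. This gives $\He\,c_1(L)\neq0$.
\end{proof}

\section{Unitary Shimura varieties}\label{sec:unitary}

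A prime of rank $1$ can occur only if some $\Sigma_i$ is a ball, hence only if $H$ has type $A_e$ for some $e\geq1$. An adjoint datum of this type, unramified at $p$, comes from a PEL datum with good reduction at $p$ in the sense of \cite{Kot}. We recall the construction.

Write $H$ as the adjoint unitary group of $(\mathcal D,\dagger)$. Here $\mathcal D$ is a central simple algebra of degree $e+1$ over a CM extension $F'/F$ unramified above $p$, and $\dagger$ is an involution of the second kind. If $e=1$, we choose $F'$ and extend the scalars of a quaternion algebra. Let $G$ be the group of $x\in\mathcal D^\times$ with $xx^\dagger\in\mathbb G_m$, acting on $V=\mathcal D$ on the left. At each real place the adjoint datum lifts to a map $z\mapsto\mathrm{diag}(z,\dots,z,\bar z,\dots,\bar z)$. As $H$ is unramified, there is a $\dagger$-stable maximal order at $p$. The symplectic form on $V$ is $\mathrm{tr}(x\xi y^\dagger)$, where $\xi=-\xi^\dagger$ is chosen by weak approximation to be a unit of this order and to give a polarization.

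In this section we take this datum, so we are in case (H). Let $A\to S$ be the universal Abelian scheme. Its Dieudonné crystal is $\bigoplus_\tau\DD_\tau^{\oplus(e+1)}$, where $\tau$ runs over the embeddings of $F'$ and $\DD_\tau$ has rank $e+1$. Frobenius $\mathbf F$ sends $\DD_\tau$ to $\DD_{\sigma\tau}$. We denote by $\overline\DD_\tau\supset\Fil_\tau$ the associated bundle on $S$ and its Hodge filtration.

\subsection{Minimal strata}

For each prime $\fp$, projecting the zip to the corresponding factor of $\cG^\ad_{\F_p}$ gives a map $\zeta_\fp:S\to\mathcal Z_\fp$ to the stack of zips for this factor. The center of $\cG$ is a torus, so (S3) shows that $S\to\prod_\fp\mathcal Z_\fp$ is smooth and surjective. By \cite{PWZ1,PWZ2}, the smooth stack $\mathcal Z_\fp$ has finitely many points, and a unique closed point, of codimension $d_\fp$. The reduced identity components of its automorphism groups are unipotent. Let $Z_\fp\subset S$ be the inverse image of the closed point, with its reduced structure.

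\begin{prop}\label{prop:strata}
The subscheme $Z_\fp$ is smooth, projective, non-empty, and of pure codimension $d_\fp$. It is stable under the correspondences $\sS_\gamma$. Its conormal bundle and the bundles $\Omega_i|_{Z_\fp}$, for $i\in\fp\cap I$, are curvewise unipotent.
\end{prop}

\begin{proof}
Only projectivity and the last assertion need proof. The bundles in question are pulled back from the classifying stack of the automorphism group $\mathcal H$ of the closed point. An $\mathcal H$-torsor over a curve reduces to $\mathcal H^\circ_{\mathrm{red}}$ after a finite surjective base change, and this group is unipotent. The last assertion follows.

The $p$-divisible group $A[\fp^\infty]$ has no étale part at a geometric point if and only if $\mathbf F$ is nilpotent on $\bigoplus_{\tau\mid\fp}\overline\DD_\tau$. This condition depends only on $\zeta_\fp$, because modifying the zip by the center only rescales the maps $\overline\DD_\tau\to\overline\DD_{\sigma\tau}$. It is a closed condition. It holds at basic points, where for each prime $\mathfrak P\mid\fp$ of $F'$ the group $A[\mathfrak P^\infty]$ is isoclinic, and has positive dimension since $\fp$ meets $I$. So it holds at the unique closed point of $\mathcal Z_\fp$, that is, on all of $Z_\fp$.

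If $Z_\fp$ were not proper, it would have a $k((t))$-point at which $A$ has semistable reduction with nonzero toric part. The period lattice, tensored with $\Q$, would be a nonzero $F'$-vector space. It would give a nonzero étale quotient of $A[\fp^\infty]$ over the algebraic closure of $k((t))$, a contradiction.
\end{proof}

\subsection{Covering families of complete curves}

A \emph{covering family} is a smooth projective family of connected curves $\mathcal C\to Q$ over a smooth variety, with a dominant morphism $\mathcal C\to S$ that is non-constant on the fibers. The following proposition uses the $\Q$-simplicity of $G^\ad$ in an essential way: it would fail for a product.

\begin{prop}\label{prop:covering}
If $\Sigma_i$ is a ball, then $\omega_i$ has nonzero degree on the fibers of every covering family.
\end{prop}

\begin{proof}
Choose $\tau$ above $i$ such that $\mathcal Q=\overline\DD_\tau/\Fil_\tau$ is a line bundle. Then $\Omega_i=\Fil_\tau\otimes\mathcal Q^{-1}$, so $\omega_i=\det\overline\DD_\tau\otimes\mathcal Q^{-e-1}$. The bundle $\det\overline\DD_\tau$ lifts to a flat bundle in characteristic zero, so its first Chern class vanishes.

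We use the following results of Goldring--Nicole \cite[\S\S1, 3, 4]{GN}. Let $s$ be the size of the $\sigma$-orbit of $\tau$, and $t$ the number of $\tau'$ in this orbit with $\Fil_{\tau'}=\overline\DD_{\tau'}$. Then $\Phi=p^{-t}\mathbf F^s$ preserves $\DD_\tau$ and kills $\Fil_\tau$ modulo $p$. The induced map on $\mathcal Q$ is a section $\mathrm{Ha}_\tau$ of $\mathcal Q^{1-p^s}$, which does not vanish on the $\mu$-ordinary locus. This locus is the open Newton stratum; it is dense and quasi-affine.

Suppose the proposition fails for $\mathcal C\to Q$. Let $C$ be a closed fiber meeting the $\mu$-ordinary locus. Then $\deg_C\mathcal Q=0$, so $\mathrm{Ha}_\tau$ vanishes nowhere on $C$. Thus, at each point of $C$, the Newton and Hodge polygons of $(\DD_\tau,\Phi)$ both have slope zero with multiplicity one. By \cite[Theorem 2.4.2]{Katz}, $\DD_\tau|_C$ has a unit-root subcrystal of rank one. It corresponds to a $p$-adic character of $\pi_1(C)$ \cite{Crew}. Everything is defined over a finite field and $C$ is complete, so this character has finite order by class field theory. Hence, on some covering $C'$ of $C$, the Dieudonné crystal of $A$ has a nonzero horizontal section.

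Let $A'$ be the total space of $A$ over $C'$, a smooth projective variety. Let $A_0$ be the cokernel of the map $\Alb(C')\to\Alb(A')$ induced by the zero section. The Leray spectral sequence and the zero section give
\[
\dim H^1_\cris(A')_\Q>\dim H^1_\cris(C')_\Q,
\]
so $A_0\neq0$. For $\ell\neq p$, the $\ell$-adic Leray sequence identifies $H^1(A_0,\Q_\ell)$ with the space of $\pi_1(C')$-invariants in $V^\vee\otimes\Q_\ell$, the first cohomology of a fiber. The field $F'$ acts on $A_0$ up to isogeny. Hence this space of invariants is a nonzero \emph{free} $F'\otimes\Q_\ell$-module.

We may take $C'$ large enough that the Zariski closure $\mathbf N$ of its $\ell$-adic monodromy is connected. By (S2) at all levels, the monodromy group of $S$ is the closure of $\Gamma$. By Borel density, its Zariski closure has identity component $G^\der$. The image of $\pi_1(\mathcal C)$ in $\pi_1(S)$ has finite index, since the morphism is dominant. The image of $\pi_1(C)$ in $\pi_1(\mathcal C)$ is normal, by the homotopy exact sequence. Thus $G^\der$ normalizes $\mathbf N$.

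Consequently the invariants are stable under both $G^\der$ and the right action of $\mathcal D$. Over $\overline\Q_\ell$, each eigenspace of $F'$ in $V^\vee$ is irreducible for this joint action, and by freeness it contains a nonzero invariant. So all vectors are invariant, and $A'\to A_0\times C'$ is an isogeny. The Newton polygon of $A$ is then constant along $C$. So $C$ maps into the quasi-affine $\mu$-ordinary locus, which is impossible for a non-constant complete curve.
\end{proof}

\section{Families of curves}\label{sec:families}

We now prove the three theorems of the introduction.

\subsection{The Siegel case}\label{sub:siegel}

\begin{lem}\label{lem:reduce}
\begin{enumerate}
\item If $V'\to V$ is finite étale and surjective, then $V$ has property \textup{(I)} if and only if $V'$ has it.
\item Over an algebraically closed field, property \textup{(I)} is stable under products.
\item Let $\mathcal V$ be a smooth scheme of finite type over a finitely generated ring $R$. If $\mathcal V\otimes\overline\F_p$ has property \textup{(I)} for all $p$ and all maps $R\to\overline\F_p$, then so has $\mathcal V\otimes k$ for every field $k$ over $R$.
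\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear. For the second, let $Y$ be a covering of $V_1\times V_2$, with both factors connected, and let $f$ be the coarse moduli map of a family. It takes a single value $c$ on a component $Y_1$ of a fiber of $Y\to V_2$. It then takes the value $c$ on every component of a fiber of $Y\to V_1$ that meets $Y_1$. Thus the closed set $f^{-1}(c)$ surjects onto $V_1\times V_2$, and equals $Y$.

For the third, we may assume $k$ algebraically closed. A covering, a family on it, and two points with different moduli are all defined over a finitely generated $R$-subalgebra of $k$. After localization, the covering has geometrically connected fibers and the two sections have different moduli everywhere. Specializing to a closed point gives a contradiction.
\end{proof}

From now on $k=\overline\F_p$ again. Suppose a smooth variety $S$ does not have property (I). After adding a level structure and applying Lemma \ref{lem:frob}, we get a covering $\pi:Y\to S$ and a morphism $f:Y\to M$ with $df\neq0$. Embed $M$ in a projective space and put
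\begin{equation}\label{eq:L}
L=\Nm_\pi f^*\cO(1).
\end{equation}
This line bundle is globally generated. A hyperplane meeting $f(Y)$ without containing it shows that $L=\cO(D)$ for an effective divisor $D\neq0$. The degree of $L$ on a complete curve $C$ is zero if $f$ is constant on each component of $C\times_SY$. Since $\PP^1$ is simply connected, Proposition \ref{prop:szpiro} shows that \emph{$L$ has degree zero on every rational curve}.

Theorem \ref{thm:siegel} follows from Theorem \ref{thm:abelian} and Lemma \ref{lem:reduce}, but it also has a short direct proof.

\begin{proof}[Proof (of Theorem \ref{thm:siegel})]
By Lemma \ref{lem:reduce}, it suffices to treat a component $S$ of $\Agn\otimes\overline\F_p$. Let $d$ be its dimension, and $\lambda_1$ the Hodge class on a smooth toroidal compactification. Since $g\geq2$, the closure $Z$ of the one-dimensional Ekedahl--Oort stratum is a non-empty union of complete rational curves contained in $S$ \cite[\S\S7--8]{Oort}. Its class in the Chow ring of the compactification is tautological, and the tautological ring is spanned by $\lambda_1^{d-1}$ in degree $d-1$ \cite{EG,WZ}. So $[Z]=c\lambda_1^{d-1}$, and intersecting with $\lambda_1$ shows that $c>0$.

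If property (I) fails, take $L=\cO(D)$ as in (\ref{eq:L}). Then
\[
0=\overline D\cdot Z=c\,\overline D\cdot\lambda_1^{d-1}.
\]
The right-hand side is positive, because $\lambda_1$ is ample on the minimal compactification and $D\neq0$. This is a contradiction.
\end{proof}

\subsection{The general case}

\begin{prop}\label{prop:simple}
Let $S$ be as in Section \ref{sec:shimura}. In type $A$, assume that the datum is the one of Section \ref{sec:unitary}. Then $S$ has property \textup{(I)}.
\end{prop}

\begin{proof}
Otherwise take $\pi$, $f$ and $L$ as in (\ref{eq:L}). Proposition \ref{prop:average} gives globally generated translates $L_\nu$ and a vector $(a_i)\neq0$ satisfying (\ref{eq:average}). Like $L$, its translates have degree zero on all rational curves. By Proposition \ref{prop:rat}, $a_i$ can be nonzero only if $i$ lies in a prime of rank $1$. This ends the proof unless such a prime exists. We may therefore assume that we are in the situation of Section \ref{sec:unitary}.

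\emph{Step 1: only one $a_i$ is nonzero.} Some component $f^*\Omega_M^1\to\pi^*\Omega_i$ of $df$ is nonzero. Fix such an $i$, and let $\fp$ be the prime containing it. By Propositions \ref{prop:strata} and \ref{prop:leading}.1, $f$ is constant on each component of $\pi^{-1}(Z_\fp)$. So $L$ has degree zero on all complete curves in $Z_\fp$. By Hecke stability, so have the $L_\nu$.

Let $\fq\neq\fp$ be a prime of rank $1$, with $\fq\cap I=\{j\}$. The intersection $\bigcap_{\mathfrak r\neq\fq}Z_{\mathfrak r}$ is contained in $Z_\fp$. It is non-empty and projective of dimension $d_\fq>0$. On a non-constant complete curve in it, $\omega_{j'}$ has degree zero for all $j'\neq j$, by Proposition \ref{prop:strata}. So $\omega_j$ has nonzero degree, by Proposition \ref{prop:average}.2. Then (\ref{eq:average}) gives $a_j=0$.

Since $(a_j)\neq0$, the prime $\fp$ has rank $1$ and $a_i$ is the only nonzero coefficient. In particular, $\Sigma_i$ is a ball of dimension $d_\fp=e$. The rank hypothesis gives $|I|\geq2$, so $d>e$.

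\emph{Step 2: a morphism with small image.} Let $\phi$ be the morphism from $S$ to a projective space given by finitely many sections generating $\bigotimes_\nu L_\nu$. Each $L_\nu$ has non-negative degree on complete curves. So $\phi$ contracts a complete curve exactly when all the $L_\nu$ have degree zero on it. By (\ref{eq:average}), $\omega_i$ has degree zero on every such curve. Moreover, $\phi$ contracts the components of $Z_\fp$. Proposition \ref{prop:leading}.2 gives
\[
r:=\dim\overline{\phi(S)}\leq e .
\]

\emph{Step 3: complete curves in the generic fiber.} Let $x$ be a geometric generic point of $S$, with values in an algebraically closed field $k'$. We claim that the fiber of $\phi\otimes k'$ through $x$ contains a complete irreducible curve through $x$. This fiber has a component $V_x$ through $x$ of dimension at least $d-r\geq1$. The claim is clear if $S$ is projective.

Otherwise, since $G^\ad$ is $\Q$-simple, each proper rational boundary component is a product of proper boundary components of all the $\Sigma_j$. A factor of signature $(a,b)$ has dimension $ab$, and its proper boundary components have dimension at most $(a-1)(b-1)=ab-e$. By (S2), the boundary of $S$ in $\sS_K^*\otimes k$ has dimension at most $d-|I|e$. Suppose $|I|e-r\geq2$. Then the boundary has codimension at least $2$ in the closure of $V_x$. Cutting this closure by $\dim V_x-1$ general hypersurfaces through $x$ gives the required curve.

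The only remaining case is $|I|=2$ and $e=r=1$, so that $S$ is a surface. Choose a smooth projective compactification to which $\phi$ extends, and take the Stein factorization, a fibration over a curve. A component of $Z_\fp$ is a complete curve in $S$, contained in a fiber, with self-intersection zero. By Zariski's lemma, it is the whole support of that fiber. So the boundary does not dominate the base, and the generic fiber is complete in $S$. This proves the claim.

Normalize the curve and spread it out over a smooth $k$-variety. As it passes through $x$, we obtain a covering family whose fibers are contracted by $\phi$. By Step 2, $\omega_i$ has degree zero on them. This contradicts Proposition \ref{prop:covering}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:abelian})]
By Lemma \ref{lem:reduce}, we may take $k=\overline\F_p$ and shrink $K^p$. For data of abelian type and small levels, the map to the adjoint Shimura variety extends to a finite étale map of integral canonical models (\cite[\S3.4]{Kis10}, \cite{KM}, \cite[\S1.2]{MY}). The components of the target are linked by prime-to-$p$ Hecke correspondences, and the hyperspecial subgroups of $G^\ad(\Q_p)$ are conjugate. So, by Lemma \ref{lem:reduce}.1, the assertion depends only on the adjoint datum and on the place.

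The canonical model of a product is the product of the canonical models. By Lemma \ref{lem:reduce}.2, we may assume that $G^\ad$ is $\Q$-simple. We may then replace the datum by one of Hodge type, unramified at $p$, with the same adjoint datum \cite[Lemma 3.4.13]{Kis10}. In type $A$ we take the one of Section \ref{sec:unitary}. Proposition \ref{prop:simple} concludes.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:all})]
Over a number field, and after shrinking the levels, the Shimura variety is finite étale over a product of Shimura varieties with $\Q$-simple adjoint groups. These finite étale maps spread out, and any two models of finite type agree away from finitely many primes. By Lemma \ref{lem:reduce}, it suffices to treat one model of each factor over $\overline\F_p$, for all but finitely many $p$.

For a factor of type $A$, we pass to the moduli scheme of a fixed PEL datum with this adjoint datum. It gives the canonical model at almost all primes, so Theorem \ref{thm:abelian} applies. Every other factor is in case (E) for large $p$, so Proposition \ref{prop:simple} applies. The excluded primes depend only on $(G,X,K)$ and $\sS$.
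\end{proof}

\end{document}
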